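\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\begin{center}
{\bf A characterization of affine Grassmannian slices among symplectic singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

A complex simple Lie algebra $\g$ gives rise to two basic families of symplectic
singularities in the sense of [Be]. The first is the finite family of normal nilpotent
orbit closures. The second is the infinite family of singularities of spherical Schubert
varieties at the base point of the affine Grassmannian. Namikawa found an intrinsic
description of the first family. Here we give one which covers both.

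Let $X = \mathrm{Spec}\, R$ be a {\em conical symplectic variety}. Thus $X$ is normal,
$R = \oplus_{i \ge 0} R_i$ with $R_0 = \C$, and $X_{reg}$ carries a homogeneous
symplectic form $\omega$ which stays regular on a resolution. We write $wt(\omega)$ for
the weight of $\omega$ and put $\m = \oplus_{i>0} R_i$. The {\em maximal weight} of $X$
is the largest degree occurring in $\m/\m^2$. Every symplectic singularity is now known to
be conical ([X-Z], [Od]), and there are finitely many $X$ of given dimension and maximal
weight ([Na 1]).

By [Na 2], a singular $X$ of maximal weight $1$ is a normal nilpotent orbit closure of a
semisimple Lie algebra. Later recognition theorems concern finite covers of nilpotent
orbit closures [Na 3], toric hyperk\"ahler varieties [Na 4], and minimal orbit closures
(the LeBrun--Salamon conjecture, [OAI], [H-L-W]). In each of these theorems the conclusion
is that $X$ has a dense orbit or a Hamiltonian torus of half its dimension. The Schubert
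singularities are different: their dimensions and maximal weights are unbounded while the
Lie algebra of their graded Hamiltonian symmetries remains $\g$.

Assume that $wt(\omega) = 1$. The Poisson bracket of $R$ then has degree $-1$ and makes
$\m/\m^2$ a graded Lie algebra, in which the image of $R_{k+1}$ has degree $k$. We call it
the {\em cotangent Lie algebra} of $X$. For a non-zero nilpotent orbit closure in $\g$ it
is $\g = \g[t]/(t)$.

Let $G$ be the adjoint group of $\g$. The group
$\{g \in G[z^{-1}] \mid g(\infty) = 1\}$ is an open neighborhood of the base point of the
affine Grassmannian $G((z))/G[[z]]$. For a dominant element $\lambda$ of the coroot
lattice, let $W^{\lambda}$ be its intersection with the closure of the $G[[z]]$-orbit of
$z^{\lambda}$, with the reduced structure. By [KWWY] this {\em slice} is a conical
symplectic variety of dimension $\langle 2\rho, \lambda \rangle$ for the loop rotation,
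and its symplectic form has weight $1$.
\vspace{0.2cm}

{\bf Theorem}. {\em Let $\g$ be a complex simple Lie algebra of rank at least $2$, and let
$(X, \omega)$ be a conical symplectic variety with $wt(\omega) = 1$. The cotangent Lie
algebra of $X$ is isomorphic, as a graded Lie algebra, to $\g[t]/(t^N)$ with $\deg t = 1$
for some $N \ge 1$ if and only if $(X, \omega)$ is $\C^*$-equivariantly isomorphic to}

(i) {\em a normal closure of a non-zero nilpotent orbit of $\g$, or}

(ii) {\em a slice $W^{\lambda}$, $\lambda \ne 0$, in the affine Grassmannian of $G$.}

{\em The integer $N$ is the maximal weight of $X$. If $N \ge 2$, then {\rm (ii)} holds.}
\vspace{0.2cm}

For $N = 1$ this is contained in [Na 2]. The hypothesis prescribes only the linear part of
the Poisson bracket at the vertex. Nothing is assumed about the higher terms of the
bracket, about the equations of $X$, or about resolutions. For $N = 2$ it becomes a
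condition on a single representation.
\vspace{0.2cm}

{\bf Corollary}. {\em Let $(X, \omega)$ be a conical symplectic variety with
$wt(\omega) = 1$ and with maximal weight $2$. If $R_1$ is a simple Lie algebra of rank at
least $2$ and $R_2/R_1^2$ is its adjoint representation, then $X$ is a slice
$W^{\lambda}$.}
\vspace{0.2cm}

The Theorem is not a classification of all $X$ of a given maximal weight, and we do not
treat $\g = \mathfrak{sl}_2$. A weaker statement for arbitrary $X$ of maximal weight $2$
with $wt(\omega) = 1$ is given in the last Remark.

The proof goes as follows. When $N \ge 2$, the Poisson algebra $R$ is generated by two
copies of $\g$, in degrees $1$ and $2$. They satisfy a relation of degree $3$ which
involves two constants $\alpha$ and $c$, or two such pairs in type $A$ (Proposition 1).
For $\alpha = 0$ and $c \ne 0$ it is the classical limit of Drinfeld's relation for the
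Yangian [Dr], whose connection with the slices is due to [KWWY] (Proposition 3). The
difficulty is that $R$ has further relations, which we do not know. So $R$ need not come
from a flat deformation of $\Sym (\g[t])$, and one cannot simply compare coefficients in
the Jacobi identity. We instead restrict to the Slodowy slice of the minimal orbit. There
a generator of degree $2$ turns into an additional symmetry, and $\alpha$, $c$ describe
its eigenvalues (Proposition 2). The finiteness of the number of symplectic leaves gives
$c \ne 0$ (Proposition 4). One half of this step adapts the limit argument of
[Na 2, Proposition 4]. The quadratic bracket of the Slodowy slice then gives $\alpha = 0$
(Proposition 5). This embeds $X$ in a loop group, and a differential equation coming from
the $\C^*$-action identifies the image (Proposition 6).
\vspace{0.2cm}

We shall use three known results.

(A) ([Ka]) A symplectic variety has finitely many symplectic leaves, and each irreducible
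closed Poisson subvariety is the closure of a leaf. In particular, a Casimir function on an
open subset of such a subvariety is constant.

(B) ([G-L]) Let $\theta$ be the highest root of $\g$ and let $\Lambda$ be the kernel of
the bracket $\wedge^2 \g \to \g$. Since $\mathrm{rank}\, \g \ge 2$, the homology
$H_2(t\g[t])$ is concentrated in degree $2$, where it equals $\Lambda$. Hence $t\g[t]$ is
the quotient of the free Lie algebra on $\g t$ by the ideal generated by $\Lambda$. The
irreducible summands of $\Lambda$ have highest weight vectors
$e_{\theta} \wedge e_{\theta - \gamma}$, where $\gamma$ runs over the simple roots not
orthogonal to $\theta$. There are two summands in type $A$ and one in the other types.

(C) ([KWWY, \S 2]) Let $K = \{g \in G[[z^{-1}]] \mid g(\infty) = 1\}$. Write
$g = \exp (\sum_{k \ge 1} A_k z^{-k})$ with $A_k \in \g$. Then $\C[K]$ is the polynomial
ring in the coordinates of the $A_k$, graded by $\deg A_k = k$. The Manin triple
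$(\g((z^{-1})), \g[z], z^{-1}\g[[z^{-1}]])$ makes $K$ a Poisson group, with a bracket of
degree $-1$ and with cotangent Lie algebra $\g[t]$. The Hamiltonian vectors at $g$ are
$$ g \cdot (\Ad (g^{-1})\xi)_{-}, \qquad \xi \in \g[z], $$
where $(\cdot)_{-}$ denotes the part with negative powers of $z$. The $W^{\lambda}$ are
closed Poisson subvarieties of $K$, their union is $K \cap G[z^{-1}]$, and the closures of
the leaves of $W^{\lambda}$ are the $W^{\nu}$ with $\nu \le \lambda$.
\vspace{0.2cm}

Let $(e, h, f)$ be the $\mathfrak{sl}_2$-triple of $\theta$ and let $\kappa$ be the
invariant form with $\kappa (e, f) = 1$. The eigenspaces of $\ad \, h$ give
$$ \g = \C f \oplus \g_{-1} \oplus (\C h \oplus \cc) \oplus \g_1 \oplus \C e, $$
where $\cc$ is the centralizer of the triple. The forms $\kappa (f, [\cdot, \cdot])$ on
$\g_1$ and $\kappa (e, [\cdot, \cdot])$ on $\g_{-1}$ are symplectic, and
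$\ad \, e : \g_{-1} \to \g_1$ is an isomorphism with inverse $\ad \, f$. The irreducible
$\cc$-submodules $V \subset \g_{-1}$ correspond to the summands of $\Lambda$. Namely, the
summand $\Lambda_V$ is generated by $e \wedge [e, V]$.

For $x \in \g$ let $\mu_x$ be the linear function $\mu \mapsto \kappa (\mu, x)$ on $\g$.
The Slodowy slice $S = f + \cc + \g_1 + \C e$ is defined by
$$ \mu_e = 1, \quad \mu_h = 0, \quad \mu_y = 0 \;\; (y \in \g_1). \eqno (1) $$
We write its points as $f + s_0 + s_1 + s_2 e$ with $s_0 \in \cc$ and $s_1 \in \g_1$. Put
$U = \exp (\g_1 + \C e)$ and let $\C^*$ act through the cocharacter $h$. The action map
$\C^* \times U \times S \to \{\mu_e \ne 0\}$ is a finite \'etale covering.

Define a $G$-equivariant map $a$ from $\wedge^2 \g$ to the cubic forms on $\g$ by
$$ a(x, y) = \kappa ((\ad \, \mu)^3 x, y). $$
For $\mu \in S$ we have $[\mu, e] = -h$ and $[h, \mu] = -2f + s_1 + 2 s_2 e$. So the
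$\g_{-1}$-component of $(\ad \, \mu)^3 e$ is $3[f, s_1]$, and
$$ a(e, [e, w])\vert_S = -3 \mu_w \qquad (w \in \g_{-1}). \eqno (2) $$

Until the proof of the Theorem, $X = \mathrm{Spec}\, R$ is a conical symplectic variety
with $wt(\omega) = 1$ and with cotangent Lie algebra $\g[t]/(t^N)$, $N \ge 2$. The
equality $R_1 = \g$ gives a $G$-action on $X$ and a moment map $\mu : X \to \g$. We regard
$\mu_x$ and $a(x,y)$ as elements of $R$. Choose a $G$-equivariant lift
$x \mapsto J_x \in R_2$ of $x \mapsto xt$. Then
$$ \{\mu_x, \mu_y\} = \mu_{[x,y]}, \qquad \{\mu_x, J_y\} = J_{[x,y]}. \eqno (3) $$
By the graded Nakayama lemma, the $\mu_x$ and $J_x$ generate $R$ as a Poisson algebra.
Consider the expression
$$ \Phi_{\alpha, c}(x \wedge y) = \{J_x, J_y\} - \alpha (\mu_x J_y - \mu_y J_x)
- c \, a(x, y), $$
which defines a $G$-equivariant linear map $\Phi_{\alpha, c} : \wedge^2 \g \to R_3$ for
$\alpha, c \in \C$.
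\vspace{0.2cm}

{\bf Proposition 1}. {\em For each summand $\Lambda_V$ of $\Lambda$ there are constants
$\alpha$ and $c$ such that $\Phi_{\alpha, c}$ vanishes on $\Lambda_V$. The same is true for
$\C[K]$ in place of $R$.}

{\em Proof}. The map $x \wedge y \mapsto \{J_x, J_y\}$ is given by $[x,y]t^2$ modulo
$\m^2$. Hence it sends $\Lambda$ into $(\m^2)_3 = R_1 \cdot J_{\g} + R_1^3$, which is a
quotient of $(\g \otimes \g) \oplus \Sym^3 \g$. By complete reducibility it suffices to
determine the copies of $\Lambda_V$ in these two modules.

Let $2\theta - \gamma$ be the highest weight of $\Lambda_V$. The corresponding weight space
of $\g \otimes \g$ is spanned by $e_{\theta} \otimes e_{\theta - \gamma}$ and
$e_{\theta - \gamma} \otimes e_{\theta}$, and the only highest weight vectors in it are the
multiples of their difference. This accounts for the term $\mu_x J_y - \mu_y J_x$.

A highest weight vector $P \in \Sym^3 \g$ of weight $2\theta - \gamma$ is $U$-invariant and
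has $h$-weight $3$. So it is determined by $P\vert_S$. Give $\mu_x$ the degree $2 - i$ when
$x$ has $h$-weight $i$. Then $P\vert_S$ has degree $3$, while $s_0, s_1, s_2$ have degrees
$2, 3, 4$. Thus $P\vert_S = \mu_w$ for some $w \in \g_{-1}$. The weight of $P$ under the
Cartan subalgebra of $\cc$ determines $w$ up to a scalar. Therefore $\Lambda_V$ occurs at
most once in $\Sym^3 \g$, and by (2) the map $a$ realizes this copy. Q.E.D.
\vspace{0.2cm}

Put $X_e = \{\mu_e \ne 0\} \subset X$ and let $Y = \mu^{-1}(S)$ be the scheme-theoretic
inverse image. As $\C^* \times U \times Y \to X_e$ is an \'etale covering, $Y$ is normal.
Grade $\C[Y]$ by twice the degree minus the $h$-weight. Its generators then have positive
degrees, apart from $\mu_e = 1$. So $Y$ is connected and $\C[Y]$ is a domain.

Let $\phi_i$ denote the functions $\mu_e - 1$, $\mu_h$ and $\mu_y$, with $y$ in a basis of
$\g_1$. The matrix $(\{\phi_i, \phi_j\}\vert_Y)$ is constant and invertible; let $(C^{ij})$
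be its inverse. Then $\C[Y]$ is a Poisson algebra under the Dirac bracket
$$ \{F, F'\}_Y = \{F, F'\} - \sum \{F, \phi_i\} \, C^{ij} \, \{\phi_j, F'\}. $$
There is no correction term when $F = \mu_x$ with $x \in \cc$. For $w \in \g_{-1}$ and
$y \in \g_1$ we have $\{\mu_w, \mu_e\} = 0$ and $\{\mu_w, \mu_y\} = \kappa ([s_0, w], y)$ on
$Y$. This gives the familiar bracket of the minimal Slodowy slice (cf. [Pr]): for
$w, w' \in \g_{-1}$,
$$ \{\mu_w, \mu_{w'}\}_Y = \mu_{[w,w']} + q_{w,w'}(s_0), \qquad
q_{w,w'}(s_0) := \kappa (e, [[s_0, w], [s_0, w']]). \eqno (4) $$

The additional symmetry mentioned above is
$$ \eta = J_e/\mu_e \in \C[X_e], \qquad \delta = \{\eta, \cdot \}. $$
By (3), $\delta$ kills $J_e$ and all $\mu_x$ with $x$ in the parabolic subalgebra
$\mathfrak{p} = \C h + \cc + \g_1 + \C e$. For $w \in \g_{-1}$ and $y = [e, w]$ we find
$$ \delta \mu_w = \frac{\mu_e J_y - \mu_y J_e}{\mu_e^2}, \qquad
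\delta^2 \mu_w = \frac{\{J_e, J_y\}}{\mu_e^2}. \eqno (5) $$
Since $\delta$ kills the $\phi_i$, it induces the derivation $\{\eta, \cdot\}_Y$ of the
Poisson algebra $\C[Y]$. We denote it again by $\delta$. It commutes with $\cc$, kills all
functions of $s_0$, and sends $\mu_w$ to $J_{[e,w]}$.
\vspace{0.2cm}

{\bf Proposition 2}. {\em The map $\Phi_{\alpha, c}$ vanishes on $\Lambda_V$ if and only if}
$$ (\delta^2 - \alpha \delta + 3c) \mu_w = 0 \;\; \mbox{{\em in}} \;\; \C[Y] \;\;
\mbox{{\em for all}} \;\; w \in V. $$

{\em Proof}. By (2) and (5), the left hand side is the restriction of
$\Phi_{\alpha, c}(e \wedge [e,w])$ to $Y$. This function is $U$-invariant and is an
eigenvector of $h$. So it vanishes on $Y$ exactly when it vanishes on the dense open set
$X_e$. Q.E.D.
\vspace{0.2cm}

Let $P_c$ be the graded Poisson algebra with generators $\mu_x$, $J_x$, linear in
$x \in \g$, subject to (3) and to $\Phi_{0,c}\vert_{\Lambda} = 0$. The next statement is the
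classical form of Drinfeld's presentation [Dr].
\vspace{0.2cm}

{\bf Proposition 3}. {\em We have $P_0 \cong \Sym (\g[t])$, and $P_{c_0} \cong \C[K]$ for
some constant $c_0$.}

{\em Proof}. In $\C[K]$ take $\mu_x = \kappa (A_1, x)$ and $J_x = \kappa (A_2, x)$, the sign
of the bracket being chosen so that (3) holds. The constants of Proposition 1 are unique
here, because $\C[K]$ is a polynomial ring. The inversion of a Poisson group is
anti-Poisson, and it changes the signs of $\mu$ and $J$. Applying it to the relation, we
obtain $\alpha = 0$ on each summand. In type $A$ an outer automorphism of $\g$ exchanges the
two summands, so they have the same constant $c$. Hence there is a surjection
$P_{c_0} \to \C[K]$ for some $c_0$. There is also a surjection $P_0 \to \Sym (\g[t])$.

By (B), the cotangent Lie algebra of every $P_c$ is $\g[t]$. So $P_c$ is a quotient of a
polynomial ring with $\dim \g$ generators in each positive degree. Comparing Hilbert series,
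we see that both surjections are bijective. Q.E.D.
\vspace{0.2cm}

{\bf Proposition 4}. {\em There is no $\alpha$ such that $\Phi_{\alpha, 0}$ vanishes on
$\Lambda$ in $R$, whatever the choice of the lift $J$.}

{\bf Remark}. The cotangent Lie algebra of $W^{\lambda}$, $\lambda \ne 0$, is a non-zero
finite-dimensional graded quotient of $\g[t]$. Hence it is $\g[t]/(t^N)$ for some $N$, and
$N \ge 2$ as soon as $\dim W^{\lambda} > \dim \g$. Applying Proposition 4 to such a slice,
we get $c_0 \ne 0$.

{\em Proof of Proposition 4}. Suppose that $\Phi_{\alpha, 0}\vert_{\Lambda} = 0$.

First let $\alpha \ne 0$. By (5) we have $\delta (\delta - \alpha) \mu_w = 0$ in
$B := \C[X_e]$ for all $w \in \g_{-1}$. Let $B_{(k)}$ be the eigenspace of $\delta$ with
eigenvalue $k\alpha$. The Poisson subalgebra $\oplus_{k \ge 0} B_{(k)}$ contains $\mu_x$ for
$x \in \mathfrak{p} + \g_{-1}$, hence for all $x \in \g$. It contains $J_e$, hence all
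$J_x$, and it contains $\mu_e^{-1}$. So it equals $B$. Consequently
$\oplus_{k > 0} B_{(k)}$ is a Poisson ideal, whose quotient is the domain $B_{(0)}$. The
element $\eta$ is a Casimir element of $B_{(0)}$, so it is a constant by (A). As $B_{(0)}$
is a subring of $B$, this means that $J_e \in \C \mu_e$, which is absurd.

Next let $\alpha = 0$. By Proposition 3, $X$ is a closed conical Poisson subvariety of the
dual of $\g[t]$. We identify this dual with the space of series
$A(z) = \sum_{k \ge 1} A_k z^{-k}$, so that $xt^{k-1}$ is the function $\kappa (x, A_k)$.
The Hamiltonian vectors at $A$ are the $[\xi, A]_{-}$ with $\xi \in \g[z]$. For
$A \in X_{reg}$ they form the finite-dimensional space $T_A X$. Hence the
$\C[z]$-submodule $\{\xi \mid [\xi, A] \in \g[z]\}$ has finite codimension in $\g[z]$, and
it contains $p(z)\g[z]$ for a non-zero polynomial $p$. It follows that $A(z)$ is a rational
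function. The Euler vector $-zA'(z)$ belongs to $T_A X$, so
$$ zA' + [\xi, A] \in \g[z] $$
for some $\xi \in \g[z]$. This linear differential equation has no singular point in
$\C - \{0\}$. Therefore $A$ has no pole there and is a polynomial in $z^{-1}$.

Since $X_{reg}$ is not a countable union of proper closed subsets, there is a largest $M$
such that $A_M$ is not identically zero on $X$. We have $M \ge 2$ because $J \ne 0$. Fix
$A \in X$ with $A_M \ne 0$ and let $x \in \g$. The Hamiltonian flow of $xt^{M-1}$ shows that
$A + \epsilon^{-1}[x, A_M]z^{-1} \in X$ for all $\epsilon \in \C^*$. Act on this point by
$\epsilon$ through the conical action and let $\epsilon \to 0$. We obtain
$[x, A_M]z^{-1} \in X$. Thus the closed Poisson subscheme
$X_1 = X \cap \{A_k = 0, \; k \ge 2\}$ of $\g$ contains the linear space $[\g, A_M]$.

By (A), the Casimir function $\kappa (A_1, A_1)$ takes finitely many values on $X_1$. So it
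vanishes on $[\g, A_M]$, that is, $(\ad \, A_M)^2 = 0$. Then $A_M$ is a non-zero nilpotent
element, and $[\g, A_M]$ contains the semisimple member $h'$ of an
$\mathfrak{sl}_2$-triple. But $\kappa (h', h') \ne 0$, a contradiction. Q.E.D.
\vspace{0.2cm}

We need one more computation on $Y$. Let $w \in \g_{-1}$ and put $D = \{\mu_w, \cdot\}_Y$.
For $x \in \cc$ we have $D\mu_x = \mu_{[w,x]} = \kappa (Z, x)$, where $Z$ is the
$\cc$-component of $[s_1, w]$. Hence, if $D^2 \mu_x = 0$ for all $x \in \cc$, then
$$ D^2 (Q(s_0)) = 2Q(Z) \eqno (6) $$
for every quadratic form $Q$ on $\cc$. The same holds on $S$ itself.
\vspace{0.2cm}

{\bf Proposition 5}. {\em One can choose the lift $J$ so that $\Phi_{0, c_0}$ vanishes on
$\Lambda$ in $R$.}

{\em Proof}. It is enough to find a lift $J$ and constants $\alpha, c$ with
$\Phi_{\alpha, c}\vert_{\Lambda} = 0$ and $\alpha c = 0$. Indeed, Proposition 4 then gives
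$c \ne 0$ and $\alpha = 0$, and we can rescale $t$ and $J$ so that $c = c_0$. Outside type
$A$, the module $\Lambda$ is irreducible and Proposition 1 provides $\alpha$ and $c$. In
Cases 1 and 2 we assume that $\alpha c \ne 0$ and derive a contradiction.
\vspace{0.1cm}

{\em Case 1: $\g$ is neither of type $A$ nor of type $C$} (we count $B_2$ as $C_2$).

Take commuting elements $w_1, w_2 \in \g_{-1}$ and put $u = \mu_{w_1}$, $v = \mu_{w_2}$. By
(4), $q := \{u, v\}_Y$ is a function of $s_0$, so $\delta q = 0$. We apply $\delta$ three
times and use Proposition 2. This gives successively
$$ \{\delta u, v\}_Y + \{u, \delta v\}_Y = 0, \qquad \{\delta u, \delta v\}_Y = 3cq,
\qquad 6 \alpha c \, q = 0. $$
Hence $q_{w_1, w_2}(s_0) = 0$ on $Y$ for all commuting $w_1, w_2$.

As $\g$ is not of type $C$, there is a long root $\beta$ with $\beta (h) = 1$. Let
$w = e_{-\beta}$. Since $2\beta - \theta$ is neither zero nor a root, $[w, [w, x]] = 0$ for
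all $x \in \cc$. Thus $D^2 \mu_x = q_{w, [w,x]}(s_0) = 0$, and (6) gives
$q_{w_1, w_2}(Z) = 0$ on $Y$ for all commuting $w_1, w_2$. In other words,
$(\ad \, Z)^2 w_1$ is orthogonal to every vector which is orthogonal to $w_1$ for the
symplectic form of $\g_{-1}$. So $(\ad \, Z)^2$ is a scalar on $\g_{-1}$ at each point of
$Y$.

Write $s_1$ as a sum of root vectors. Then $Z$ is the sum of
$\mu_w \cdot (\beta^{\vee} - h/2)$ and of terms which strictly lower the eigenvalue of
$\ad \, \beta^{\vee}$. The eigenvalues of $\ad \, Z$ on $\g_{-1}$ are therefore
$$ -\mu_w \cdot (\langle \gamma, \beta^{\vee} \rangle - 1/2), $$
where $\gamma$ runs over the roots with $\gamma (h) = 1$. The last factor is $3/2$ for
$\gamma = \beta$, and it is $\pm 1/2$ for $\gamma \ne \beta, \theta - \beta$. A root of the
latter kind exists because $\dim \g_1 \ge 4$. We conclude that $\mu_w = 0$ on $Y$. Since
$\g_{-1}$ is an irreducible $\cc$-module, this holds for all $w \in \g_{-1}$. By
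Proposition 2 we then have $\Phi_{\alpha, 0}\vert_{\Lambda} = 0$, contrary to
Proposition 4.
\vspace{0.1cm}

{\em Case 2: $\g = \mathfrak{sp}_{2n}$, $n \ge 2$}.

For mutually commuting $x_1, x_2, x_3 \in \g$, the Jacobi identity for
$J_{x_1}, J_{x_2}, J_{x_3}$ reads
$$ -2\alpha c \sum_{cyc} \mu_{x_1} a(x_2, x_3) + c \sum_{cyc} \{J_{x_1}, a(x_2, x_3)\} = 0. $$
By (3), the second sum is a universal polynomial in $\mu$ and $J$. The same identity holds
in the polynomial ring $\C[K]$ with $\alpha = 0$ and $c = c_0 \ne 0$, so this polynomial is
zero. Hence the first sum vanishes on $X$.

Let $P \subset \C^{2n}$ be an isotropic plane. The elements of $\g$ with image in $P$ are
identified with symmetric $2 \times 2$ matrices, and the product of any two of them in
$\mathrm{End}(\C^{2n})$ is zero. Let $H$ be the matrix of the symmetric form
$\langle \cdot, \mu \, \cdot \rangle$ on $P$, and let $b\varepsilon$ be the matrix of the
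skew form $\langle \cdot, \mu^2 \cdot \rangle$ on $P$, where
$\varepsilon = E_{12} - E_{21}$. For such elements $x, y$ we have
$a(x, y) = 3\tr (\mu x \mu^2 y) - 3\tr (\mu^2 x \mu y)$. In terms of $2 \times 2$ matrices,
up to non-zero constant factors,
$$ \mu_x = \tr (Hx), \qquad a(x, y) = b \, \tr (H(x\varepsilon y - y \varepsilon x)). $$
For the triple $E_{11}$, $E_{12} + E_{21}$, $E_{22}$ the first sum is thus a non-zero
multiple of $b \det H$. Since $R$ is a domain, $b = 0$ or $\det H = 0$ on $X$.

Suppose that $\det H = 0$. By $G$-invariance this holds for all isotropic planes. Fix a
point of $X$ with $\mu \ne 0$ and a general $p \in \C^{2n}$. Then
$\langle p, \mu p \rangle \langle p', \mu p' \rangle = \langle p, \mu p' \rangle^2$ for all
$p' \in p^{\perp}$. So the quadratic form of $\mu$ has rank at most $1$ on a general
hyperplane. Hence $\mu$ has rank $1$ and $\mu^2 = 0$. Thus $b = 0$ in either case.

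For a suitable $P$, the highest weight vector of $\Lambda$ is
$E_{11} \wedge (E_{12} + E_{21})$. Therefore $a$ vanishes on $\Lambda$ in $R$, and
$\Phi_{\alpha, 0}\vert_{\Lambda} = 0$. This again contradicts Proposition 4.
\vspace{0.1cm}

{\em Case 3: $\g = \mathfrak{sl}_n$, $n \ge 3$}.

Here $e = E_{1n}$ and $\g_{-1} = V_+ \oplus V_-$, where $V_+$ and $V_-$ are spanned by the
$E_{ni}$ and by the $E_{i1}$ with $1 < i < n$, respectively. By Propositions 1 and 2 there
are monic quadratic polynomials $F_{\pm}(T)$ such that $F_{\pm}(\delta)\mu_w = 0$ on $Y$ for
$w \in V_{\pm}$. Let $\Delta_{\pm}$ be their discriminants. If we replace $J_x$ by
$J_x + k\, \tr (\mu^2 x)$, then $\eta\vert_Y$ changes by $k\mu_{x_0}$, where
$x_0 = E_{11} + E_{nn} - (2/n)I$. The element $x_0$ is central in $\cc$ and acts on
$V_{\pm}$ by $\pm 1$. So this change of the lift translates the roots of $F_{\pm}$ by
$\pm k$.

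All brackets below are taken on $Y$. Put $u_i = \mu_{E_{ni}}$, $u = u_2$ and
$v = \mu_{E_{21}}$. The $u_i$ commute with each other by (4). They also commute with
$\delta u = J_{E_{12}}$. In fact $[E_{12}, E_{ni}] = 0$, and the correction term of the Dirac
bracket is $-J_e \, \mu_{[E_{12}, E_{ni}]} = 0$. We claim that
$$ \{p, \{u, \{u, v\}\}\} = -6up \qquad \mbox{for } \; p = u, \; \delta u. \eqno (7) $$
By (4) we have $\{u, v\} = \frac{1}{2}\kappa (\mu, \mu) + Q(s_0)$, where
$Q = q_{E_{n2}, E_{21}} - \frac{1}{2}\kappa (s_0, s_0)$. The first summand commutes with $u$.
So $\{u, \{u, v\}\} = \sum l_i u_i$ with $l_i$ linear in $s_0$. The left hand side of (7) is
therefore $\sum k_{ij} u_i u_j$ for $p = u$ and $\sum k_{ij} u_i \, \delta u_j$ for
$p = \delta u$, with the same universal constants $k_{ij}$. The weights of the diagonal
torus of $\cc$ show that only $k_{22}$ can be non-zero. We compute it on $S$ by (6), at a
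point with $s_1 = E_{2n}$. There $u = 1$, $Z = E_{22} - \frac{1}{2}(E_{11} + E_{nn})$ and
$Q(Z) = -\frac{9}{4} - \frac{3}{4} = -3$. Hence $k_{22} = -6$, which proves (7).

Assume now that $u$ and $u' := \delta u$ are linearly independent. Let $M_+$ be their span
and put $M_- = \C[T]/(F_-)$, on which $\delta$ acts as $T$. Let $\delta$ act on
$E = \Sym^2 M_+ \otimes M_-$ by the Leibniz rule. The map
$$ \psi : E \to \C[Y], \qquad p_1 p_2 \otimes r(T) \mapsto \{p_1, \{p_2, r(\delta)v\}\} $$
is well-defined and commutes with $\delta$. Let $E'$ be the set of $x \in E$ for which there
is $\tau (x) \in M_+$ with
$$ \{p, \psi (x)\} = \tau (x) \, p \qquad \mbox{for all } \; p \in M_+. $$
Then $E'$ is a $\delta$-stable subspace and $\tau : E' \to M_+$ commutes with $\delta$. By
(7), $u^2 \otimes 1 \in E'$ and $\tau (u^2 \otimes 1) = -6u$. In particular $\tau$ is
surjective.

We have $E' \ne E$. Otherwise the symmetry of $\{p_1, \{p_2, \{p_3, v\}\}\}$ in the $p_i$
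would give first $\tau (uu' \otimes 1) = -6u'$, and then
$\tau (u'^2 \otimes 1) \, u = -6u'^2$. This makes $u'/u$ algebraic over $\C$, which is
impossible in the domain $\C[Y]$.

Hence $u^2 \otimes 1$ is not a cyclic vector for $\delta$ on $E$. On the other hand, $u^2$
is a cyclic vector of $\Sym^2 M_+$. So we may write
$E = \C[T_1, T_2]/(\tilde{F}(T_1), F_-(T_2))$, where $\tilde{F}$ is the characteristic
polynomial of $\delta$ on $\Sym^2 M_+$, with $u^2 \otimes 1 = 1$ and $\delta = T_1 + T_2$.
The function $T_1 + T_2$ generates this algebra unless it takes the same value at two
points of its spectrum, or both $\tilde{F}$ and $F_-$ have a multiple root. The differences
of the roots of $\tilde{F}$ are $\pm \sqrt{\Delta_+}$ and $\pm 2\sqrt{\Delta_+}$. We have
shown that
$$ u, \delta u \; \mbox{ independent} \;\; \Longrightarrow \;\;
\Delta_- \in \{\Delta_+, \, 4\Delta_+\}. \eqno (8) $$
The same argument applies with $(u, +)$ and $(v, -)$ exchanged.

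Suppose that $\delta v \in \C v$. Then $\delta$ acts by one and the same scalar on all
$\mu_w$ with $w \in V_-$, so the second root of $F_-$ can be chosen arbitrarily. By (8) this
forces $\delta u \in \C u$. The converse holds by symmetry. In this situation we can change
the lift so that $\delta \mu_w = \alpha \mu_w$ for one constant $\alpha$ and all
$w \in \g_{-1}$. Then $\Phi_{\alpha, 0}\vert_{\Lambda} = 0$ by Proposition 2, which
contradicts Proposition 4.

So both (8) and its counterpart apply, and they give $\Delta_+ = \Delta_-$. After a change
of the lift we have $F_+ = F_- = T^2 - \alpha T + 3c$, and thus
$\Phi_{\alpha, c}\vert_{\Lambda} = 0$. Write the roots as $\alpha/2 \pm r$. As $\tau$ is
surjective, both roots occur among the eigenvalues $3\alpha/2 \pm r$, $3\alpha/2 \pm 3r$ of
$\delta$ on $E$. This implies that $\alpha \in \{0, \pm 2r\}$. Since
$3c = \alpha^2/4 - r^2$, we obtain $\alpha c = 0$. Q.E.D.
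\vspace{0.2cm}

{\bf Proposition 6}. {\em A conical symplectic variety $X$ which is embedded in $K$ as a
closed Poisson subscheme, compatibly with the gradings, is a slice $W^{\nu}$.}

{\em Proof}. Regard $G$ as a subgroup of $GL(\g)$ and let $g \in X_{reg}$. By (C), the map
$\xi \mapsto g \cdot (\Ad (g^{-1})\xi)_-$ sends $\g[z]$ onto $T_g X$. Its kernel
$\{\xi \mid \Ad (g^{-1})\xi \in \g[z]\}$ is a $\C[z]$-submodule of finite codimension, so it
contains $p(z)\g[z]$ for a non-zero polynomial $p$. Hence the entries of $g(z)^{-1}$, and so
those of $g(z)$, are rational functions. The Euler vector $-zg'(z)$ lies in $T_g X$. This
means that
$$ zg' = (\ad \, \xi) \, g - g \, (\ad \, \xi') $$
for some $\xi, \xi' \in \g[z]$. This is a linear differential equation for $g$ with no
singular point in $\C - \{0\}$. Therefore $g \in G[z^{-1}]$.

Thus $X_{reg}$ is covered by the countably many closed subsets $X \cap W^{\lambda}$, and
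$X \subset W^{\lambda}$ for some $\lambda$. Being an irreducible closed Poisson subvariety
of $W^{\lambda}$, the variety $X$ is the closure of a leaf by (A). By (C) it equals some
$W^{\nu}$. Q.E.D.
\vspace{0.2cm}

{\em Proof of Theorem}. The varieties in (i) have cotangent Lie algebra $\g$. Those in (ii)
have cotangent Lie algebra $\g[t]/(t^N)$ by the Remark after Proposition 4. Conversely, let
the cotangent Lie algebra of $X$ be $\g[t]/(t^N)$. The minimal generators of $R$ then lie in
degrees $1, \dots, N$, so $N$ is the maximal weight. If $N = 1$, we have (i) by [Na 2]. If
$N \ge 2$, Propositions 3 and 5 give a surjection of graded Poisson algebras
$\C[K] \cong P_{c_0} \to R$. By Proposition 6 it identifies $X$ with a slice $W^{\nu}$, and
$\nu \ne 0$ because $R_1 \ne 0$. An isomorphism of Poisson varieties matches the symplectic
forms on the smooth parts. Q.E.D.
\vspace{0.2cm}

{\em Proof of Corollary}. The cotangent Lie algebra is $R_1 \oplus R_2/R_1^2$. The second
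summand is an abelian ideal, because there is no generator of degree $3$. So this Lie
algebra is $\g[t]/(t^2)$ with $\g = R_1$, and the Theorem applies. Q.E.D.
\vspace{0.2cm}

{\bf Remark}. Let $X$ be any conical symplectic variety with $wt(\omega) = 1$ and maximal
weight at most $2$, and let $X_0$ be the common zero locus of $R_1$. Then the group generated
by the Hamiltonian flows of $R_1$ has finitely many orbits on $X_0$, and
$\dim X \le 2 \dim R_1$. Indeed, $R_1$ generates the ideal of the fixed scheme of
$-1 \in \C^*$. This involution is anti-symplectic on each leaf. So $X_0$ meets each leaf in a
smooth Lagrangian subvariety whose conormal spaces are spanned by $dR_1$, and whose tangent
spaces are therefore spanned by the Hamiltonian vectors of $R_1$. The first assertion now
follows from (A), and the second from
$\dim X - \dim R_1 \le \dim X_0 \le \frac{1}{2}\dim X$. Both fail in maximal weight $3$: the
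Kleinian singularity of type $D_4$ has generators of degrees $2, 2, 3$ and $wt(\omega) = 1$.
\vspace{0.2cm}

\begin{center}
{\bf References}
\end{center}

[Be] Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541-549

[Dr] Drinfeld, V. G.: Hopf algebras and the quantum Yang-Baxter equation, Soviet Math.
Dokl. {\bf 32} (1985), 254-258

[G-L] Garland, H., Lepowsky, J.: Lie algebra homology and the Macdonald-Kac formulas,
Invent. Math. {\bf 34} (1976), 37-76

[H-L-W] Hu, Z., Liu, K., Wan, X.: Transverse rational curves and the homogeneity of contact
Fano manifolds, arXiv:2610.38736

[Ka] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew.
Math. {\bf 600} (2006), 135-156

[KWWY] Kamnitzer, J., Webster, B., Weekes, A., Yacobi, O.: Yangians and quantizations of
slices in the affine Grassmannian, Algebra Number Theory {\bf 8} (2014), 857-893

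[Na 1] Namikawa, Y.: A finiteness theorem on symplectic singularities, Compositio Math.
{\bf 152} (2016), 1225-1236

[Na 2] Namikawa, Y.: A characterization of nilpotent orbit closures among symplectic
singularities, Math. Ann. {\bf 370} (2018), 811-818; arXiv:1603.06105

[Na 3] Namikawa, Y.: A characterization of nilpotent orbit closures among symplectic
singularities II, arXiv:1707.02825

[Na 4] Namikawa, Y.: Towards a characterization of toric hyperk\"ahler varieties among
symplectic singularities II, arXiv:2603.27454

[OAI] OpenAI: Contact Fano manifolds and the LeBrun-Salamon conjecture, preprint (2026)

[Od] Odaka, Y.: Symplectic singularity as hyperK\"ahler cone, arXiv:2610.35510

[Pr] Premet, A.: Enveloping algebras of Slodowy slices and the Joseph ideal, J. Eur. Math.
Soc. {\bf 9} (2007), 487-543

[X-Z] Xu, C., Zhuang, Z.: Stable degeneration, non-degenerate forms, and Kaledin's
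conjecture (with an appendix by H. Guenancia), arXiv:2606.02401

\end{document}
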